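\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathscr{H}^{N-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\par\smallskip\noindent{\sl #1}}
\newcommand{\eop}{\hfill$\Box$\par}

\begin{document}

\title[Overdetermined problems with weak boundary conditions]
{Symmetry for overdetermined elliptic problems with weak boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive, locally Lipschitz solution of
$-\Div(g(|\nabla u|)|\nabla u|^{-1}\nabla u)=f(|x|,u)$ in a bounded domain
$\Omega\subset\R^N$, with $u=0$ on $\partial\Omega$. Here $g$ is any continuous,
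strictly increasing function with $g(0)=0$, and $f$ is nonincreasing in $|x|$, with
$f(|x|,u)\in L^1(\Omega)$ and no regularity in $u$. We prove that $\Omega$ is a ball if
$|\nabla u|=\lambda(|x|)$ on $\partial\Omega$, with $\lambda\ge0$ nondecreasing, in one of
three senses: uniformly, in the mean over level sets, or, for Lipschitz $u$ and continuous
$\lambda$, in the sense of distributions on the reduced boundary. The last case answers a
question of Cao, Wei and Zhan. We also obtain a sharp inequality of Pohozaev type on
arbitrary domains. The main tool is continuous Steiner symmetrization.

\bigskip
\noindent\textsl{Key words:} overdetermined problem, degenerate elliptic equation,
set of finite perimeter, continuous rearrangement

\noindent\textsl{2020 Mathematics Subject Classification:} 35N25, 35B06, 35J70, 35R35
\end{abstract}

\maketitle

\section{Introduction}

The model for the results of this paper is a theorem of Serrin \cite{Se2}, which for the
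Laplacian reads as follows.

\head{Theorem A.} {\sl Let $\Omega\subset\R^N$ be a bounded $C^2$ domain and $f\in C^1$.
If $-\Delta u=f(u)$ has a positive solution $u\in C^2(\overline\Omega)$ such that $u=0$ and
$|\nabla u|$ is constant on $\partial\Omega$, then $\Omega$ is a ball and $u$ is radial.}
\medskip

Serrin used moving planes, and Weinberger \cite{We} gave a second proof for $f\equiv1$,
based on a $P$-function. Later work has relaxed the hypotheses in two directions.

One direction concerns the equation. Degenerate operators with a constant right-hand side
were treated in \cite{GaLe}, \cite{BrHe}. Using his continuous Steiner symmetrization
(CStS), Brock \cite{Br3} covered the equation (\ref{eq}) below with $g$ of class $C^1$,
$g'>0$ on $(0,\infty)$, and $f$ bounded and continuous in $u$. His domain is arbitrary,
but $u\in C^1(\Omega)$ and, as in \cite{Vo}, $|\nabla u|$ must approach positive boundary
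values uniformly. Cao, Wei and Zhan \cite{CWZ} allowed every continuous, strictly
increasing $g$, and $f=f(u)$ the sum of a continuous function and a function of bounded
variation. They also allowed the boundary value $0$, provided that $\nabla u\ne0$ near
$\partial\Omega$. They too require $u\in C^1(\Omega)$ and uniform convergence.

The other direction concerns the meaning of the Neumann condition. Figalli and Zhang
\cite{FZ1} proved Theorem A for $f\equiv1$ when this condition holds only in the sense of
distributions, on a set of finite perimeter with an upper density bound; see also
\cite{DZ}, and \cite{FZ2} for an anisotropic version. Zhang \cite{Zh} showed that the
density bound cannot be omitted. The methods of these papers depend on the right-hand side
being constant, and it was asked in \cite[Section 1.2]{CWZ} whether the boundary condition
of \cite{FZ1} suffices for general equations.

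We answer this question, and we also remove all regularity assumptions on $f$ and the
hypothesis $u\in C^1$. Throughout, $N\ge2$, $|M|$ is the Lebesgue measure of $M$, and
$\partial^*M$ is its reduced boundary. The function $g\in C([0,\infty))$ is strictly
increasing with $g(0)=0$, and
$$
A(\xi):=g(|\xi|)\frac{\xi}{|\xi|},\qquad G(z):=\int_0^zg(t)\,dt,\qquad H(z):=zg(z)-G(z),
$$
with $A(0):=0$. Note that $H$ is increasing and $0\le H(z)\le zg(z)$.

\head{Theorem 1:} {\sl Let $\Omega\subset\R^N$ be bounded and open. Let
$u\in C(\overline\Omega)$ be locally Lipschitz in $\Omega$, and extend it by zero. Let
$f:[0,\infty)^2\to\R$ be nonincreasing in its first variable, with
$f(|x|,u)\in L^1(\Omega)$. Suppose that
\begin{equation}\label{eq}
-\Div A(\nabla u)=f(|x|,u)\ \mbox{ in }\mathscr D'(\Omega),\qquad
u>0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega .
\end{equation}
Let $\lambda:[0,\infty)\to[0,\infty)$ be nondecreasing, and assume one of the following
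three conditions.

\smallskip\noindent{\bf (A)} $\displaystyle\lim_{s\to0}\ \esssup_{\{0<u<s\}}
\big||\nabla u|-\lambda(|x|)\big|=0$.

\smallskip\noindent{\bf (B)} $\displaystyle\essliminf_{s\to0}\int_{\{u=s\}}
\big|H(|\nabla u|)-H(\lambda(|x|))\big|\,d\Ha=0$.

\smallskip\noindent{\bf (C)} $\lambda$ is continuous, $u$ is Lipschitz, $\Omega$ has finite
perimeter, and for all $\varphi\in C_0^\infty(\R^N)$,
\begin{equation}\label{dist}
\int_\Omega A(\nabla u)\cdot\nabla\varphi\,dx=\int_\Omega f(|x|,u)\varphi\,dx
-\int_{\partial^*\Omega}g(\lambda(|x|))\varphi\,d\Ha .
\end{equation}
Then the following holds.

\smallskip\noindent{\bf (i)} For every $s\ge0$, each connected component of $\{u>s\}$ is a
ball. In particular, $\Omega$ is a ball if it is connected.

\smallskip\noindent{\bf (ii)} For a.e.\ $s>0$, the boundaries of these balls cover
$\{u=s\}$ up to an $\Ha$-null set, and on each of them $|\nabla u|$ is $\Ha$-a.e.\ equal to
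a positive constant.

\smallskip\noindent{\bf (iii)} If $f(|x|,u)\in L^q_{loc}(\Omega)$ for some $q>N$, then
$u\in C^1(\Omega)$. Whenever $u\in C^1(\Omega)$, we have
\begin{equation}\label{decomp}
\Omega=\{x\in\Omega:\nabla u(x)=0\}\cup\bigcup_kC_k,\qquad C_k=\{r_k<|x-y^k|<R_k\},
\end{equation}
with at most countably many disjoint annuli $C_k$, $0\le r_k<R_k$. In $C_k$ the function
$u$ depends only on $\rho=|x-y^k|$, and $\partial u/\partial\rho<0$. In $\{\rho\le r_k\}$
it is not smaller than its value on $\{\rho=r_k\}$.}

\head{Remark 1:} {\bf (a)} Case (A) contains \cite[Theorem 1]{Br3} and
\cite[Theorems 1.1 and 1.3]{CWZ}, that is, both of their results on arbitrary bounded
domains. Case (B) needs neither a gradient bound nor any assumption on $\partial\Omega$.
The solution need not be radial, see the examples in \cite{Br2}, \cite{BrHe}.

\noindent{\bf (b)} The Lipschitz condition in (C) cannot be dropped. For $g(z)=z$ and
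$f\equiv1$ there are, in every dimension, solutions of (\ref{dist}) on domains other than
balls \cite{Zh}. For the $p$-Laplacian we derive the Lipschitz condition from the density
bound of \cite{FZ1}; we do not prove this implication for general $g$.

\noindent{\bf (c)} We do not treat the slit domains of \cite{FZ1}, the ring-shaped domains
of \cite{CWZ}, or Neumann conditions that hold only in the viscosity sense.
\medskip

In Section 2 we compute the first variation of the CStS of a Lipschitz function and prove
a symmetry criterion that does not require a continuous gradient. In Section 3 we derive
an inequality valid for all solutions of (\ref{eq}) and deduce Theorem 1 from it. We
conclude with a sharp inequality of Pohozaev type (Theorem 2) and with the extension of
\cite{FZ1} to the $p$-Laplacian and general $f$ (Theorem 3).

\section{Continuous Steiner symmetrization}

We write $x=(x_1,x')$ and $\nabla=(\partial_1,\nabla')$. A function $u\ge0$ on $\R^N$ is
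called {\sl admissible} if it is continuous, has compact support in some ball $B_R$ about
the origin, and is locally Lipschitz in $\{u>0\}$. Then $(u-s)_+$ is Lipschitz for every
$s>0$. For the area and coarea formulas and for sets of finite perimeter we refer to
\cite{EG}.

\head{Definition 1:} {\sl (CStS, \cite{Br1}, \cite{Br2}) Let $E_t$, $t\ge0$, be Brock's
semigroup on the subsets of $\R$ of finite measure, taken modulo null sets. It preserves
measure and inclusion, and it maps $(m-\rho,m+\rho)$ to $(me^{-t}-\rho,me^{-t}+\rho)$. The
CStS of an admissible function $u$ is the continuous function $u^t\ge0$ with
$$
\{u^t(\cdot,x')>s\}=E_t\big(\{u(\cdot,x')>s\}\big)\qquad(x'\in\R^{N-1},\ s>0).
$$}

\noindent{\bf Remark 2:} Since $E_t$ preserves measure and inclusion, it moves the members
of a finite union of disjoint intervals separately, provided that their images are disjoint.
We also use the following results of \cite{Br2}, listed in \cite[Remark 3]{Br3}. Let $u$
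be admissible with Lipschitz constant $L$.

\noindent{\bf 1.} $u^t$ is $L$-Lipschitz, supported in $B_R$, and $|u^t-u|\le LRt$.

\noindent{\bf 2.} $\psi(u)^t=\psi(u^t)$ if $\psi$ is continuous and nondecreasing with
$\psi(0)=0$.

\noindent{\bf 3.} For every convex $\widetilde G:[0,\infty)\to[0,\infty)$ with
$\widetilde G(0)=0$,
\begin{equation}\label{PS}
\int\widetilde G(|\nabla u^t|)\,dx\le\int\widetilde G(|\nabla u|)\,dx .
\end{equation}

\head{Definition 2:} {\sl Let $u$ be admissible and $|e|=1$. If $u$ is differentiable at
$x$ and $\partial_eu(x)>0$, let $\ell(x,e)$ be the least $\ell>0$ with $u(x+\ell e)=u(x)$.
We say that $u$ has the reflection property in direction $e$ if, for a.e.\ such $x$, it is
differentiable at $x+\ell(x,e)e$ and
\begin{equation}\label{refl}
\nabla u(x+\ell(x,e)e)=\nabla u(x)-2\,\partial_eu(x)\,e .
\end{equation}}

This is an almost everywhere version of Brock's local symmetry. To measure its failure in
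direction $e_1$, put $Y:=\R^{N-1}\times(0,\infty)$ and $\Psi(x):=(x',u(x))$. By the area
formula,
\begin{equation}\label{area}
\int\varphi\,|\partial_1u|\,dx=\int_Y\sum_{x\in\Psi^{-1}(y)}\varphi(x)\,dy .
\end{equation}
Call $y=(x',s)\in Y$ {\sl regular} if $u$ is differentiable, with $\partial_1u\ne0$, at
every point of $\Psi^{-1}(y)$. By (\ref{area}), a.e.\ $y$ is regular, and $\Psi(x)$ is
regular for a.e.\ $x$ with $\partial_1u(x)\ne0$. For regular $y$, the {\sl section}
$\{u(\cdot,x')>s\}$ is a finite union of intervals $(a_j,b_j)$, with
$a_1<b_1<a_2<\cdots$. Let $m_j:=(a_j+b_j)/2$, and let $p_j,q_j\in Y$ be the values of
$(-\nabla'u,1)/|\partial_1u|$ at $(a_j,x')$ and at $(b_j,x')$.

Define $w:=m_j\partial_1u$ at these two points, and $w:=0$ where $\partial_1u=0$. This
defines $w$ a.e. At both points $w-x_1\partial_1u=\frac12(b_j-a_j)|\partial_1u|$, so that
\begin{equation}\label{w1}
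0\le w-x_1\partial_1u\le R|\nabla u| .
\end{equation}
If $\phi(r,s)$ is nonincreasing in $r$ and $\phi(|x|,u)w$ is integrable, then
\begin{equation}\label{w2}
\int\phi(|x|,u)\,w\,dx=\int_Y\sum_jm_j\big[\phi(|(a_j,x')|,s)-\phi(|(b_j,x')|,s)\big]\,dy\ge0,
\end{equation}
because $b_j^2-a_j^2$ has the sign of $m_j$.

For $p=(p',p_N)\in Y$ let $K(p):=p_NG\big(|(1,p')|/p_N\big)$. The values of
$G(|\nabla u|)/|\partial_1u|$ at $(a_j,x')$ and $(b_j,x')$ are $K(p_j)$ and $K(q_j)$. The
function $K$ is $C^1$ and strictly convex, since $\xi\mapsto G(|\xi|)$ has these properties
and $p\mapsto(1,p')/p_N$ is injective. Hence
$$
D(y):=\frac12\sum_j\big(\nabla K(p_j)-\nabla K(q_j)\big)\cdot(p_j-q_j)\ge0,
$$
with equality only if $p_j=q_j$ for all $j$. Thus, if $D=0$ a.e., then $u$ has the
reflection property in direction $e_1$. Finally, for continuous $\eta\ge0$ let
$$
J_\eta(u):=\int\eta(u)G(|\nabla u|)\,dx .
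$$

The use of convexity in the variables $(x',s)$ goes back to \cite{Br1}, \cite{Br2}; see
\cite{Ya}, \cite{ZZ} for quantitative versions for $C^1$ functions. We need it for
Lipschitz functions.

\head{Lemma 1:} {\sl Let $u$ be admissible and Lipschitz. As $t\downarrow0$, we have
$\nabla u^t\to\nabla u$ in $L^2$, $(u^t-u)/t\to w$ a.e., and
\begin{equation}\label{diss}
\liminf_{t\downarrow0}\frac{J_\eta(u)-J_\eta(u^t)}t\ge\int_Y\eta(s)D(x',s)\,dx'ds .
\end{equation}}

\pf{Proof:} The gradients converge weakly in $L^2$ by Remark 2, {\bf 1.}, and then strongly
by (\ref{PS}) with $\widetilde G(z)=z^2$.

{\sl Step 1: regular points.} Let $y=(x',s)$ be regular. By differentiability at the points
of $\Psi^{-1}(y)$, and by continuity elsewhere, the section of $u$ at $y+k$ lies, for small
$k\in\R^N$, between two finite unions of intervals with endpoints
$$
a_j+p_j\cdot k+o(|k|),\qquad b_j-q_j\cdot k+o(|k|).
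$$
Put $\tau:=(1-e^{-t})/2$ and
\begin{align*}
a_j^t&:=(1-\tau)a_j-\tau b_j,& b_j^t&:=(1-\tau)b_j-\tau a_j,\\
p_j^t&:=(1-\tau)p_j+\tau q_j,& q_j^t&:=(1-\tau)q_j+\tau p_j .
\end{align*}
Let $Y_t$ be the set of regular $y$ such that $b_j^t<a_{j+1}^t$ for all $j$. Every regular
$y$ belongs to $Y_t$ for all small $t$. If $y\in Y_t$, then by Remark 2 the section of
$u^t$ at $y+k$ lies between two unions of intervals with endpoints
\begin{equation}\label{sand}
a_j^t+p_j^t\cdot k+o(|k|),\qquad b_j^t-q_j^t\cdot k+o(|k|).
\end{equation}
The errors are linear combinations of the previous ones, so they are uniform for small $t$.

The last components of $p_j^t$ and $q_j^t$ are positive. Solving (\ref{sand}) for $k_N$,
we see that $u^t(\cdot,x')=s$ exactly at the points $a_j^t,b_j^t$, and that $u^t$ is
differentiable there. More precisely, $y$ is regular for $u^t$, with $p_j^t,q_j^t$ in place
of $p_j,q_j$.

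Next take $k=(0,ct)$, $c\in\R$, and let $x=(a_j,x')$ or $x=(b_j,x')$. The corresponding
endpoint in (\ref{sand}) is $x_1+t(c/\partial_1u(x)-m_j)+o(t)$. Hence, for small $t$, we
have $u^t(x)\ge s+ct$ if $c<w(x)$, and $u^t(x)\le s+ct$ if $c>w(x)$. Therefore
$(u^t(x)-u(x))/t\to w(x)$.

{\sl Step 2: points where $\partial_1u=0$.} Let $x\in B_R$ and
$I:=(x_1-4Rt,x_1+4Rt)$, with $t$ small. If $u(\cdot,x')>s$ on $I$, then $u^t(x)\ge s$,
since $x_1\in E_t(I)$. If $u(\cdot,x')\le s$ on $I$, then the section lies in
$(x_1-2R,x_1+2R)\setminus I$. These two intervals move by at most $3Rt$, so $u^t(x)\le s$.
It follows that
$$
|u^t(x)-u(x)|\le\max_{|h|\le4Rt}|u(x+he_1)-u(x)|,
$$
and this is $o(t)$ if $\partial_1u(x)=0$.

{\sl Step 3: localization of (\ref{PS}).} Let $\sigma_t$ be the image of the measure
$G(|\nabla u^t|)\,dx$ under $x\mapsto(x',u^t(x))$. We claim that $\sigma_t\le\sigma_0$.
Fix a cube $Q\subset\R^{N-1}$ and $0\le s_1<s_2$, and let
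$\psi(s):=\min\{(s-s_1)_+,s_2-s_1\}$. Extend $\psi(u)$ and $\psi(u^t)$ from $\R\times Q$ to
$\R^N$ by repeated even reflection, obtaining Lipschitz functions $v$ and $v_t$. Choose
cut-off functions $\zeta_n(x')\in[0,1]$ with uniformly bounded gradients, equal to $1$ on
a cube made of $n^{N-1}$ copies of $Q$ and to $0$ outside the adjacent layer of copies.
The CStS acts on each line separately, so $(\zeta_nv)^t=\zeta_nv_t$ by Remark 2, {\bf 2.}
Now (\ref{PS}) gives
$$
n^{N-1}\sigma_t(Q\times(s_1,s_2))\le n^{N-1}\sigma_0(Q\times(s_1,s_2))+Cn^{N-2}.
$$
Divide by $n^{N-1}$ and let $n\to\infty$. Neither measure charges hyperplanes parallel to
the coordinate planes, so the claim follows.

{\sl Step 4.} By Step 3, and by Step 1 together with (\ref{area}) for $u$ and $u^t$,
$$
J_\eta(u)-J_\eta(u^t)\ge\int_{Y_t}\eta\,d(\sigma_0-\sigma_t)
=\int_{Y_t}\eta\sum_j\big[K(p_j)+K(q_j)-K(p_j^t)-K(q_j^t)\big]\,dy .
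$$
The sum is nonnegative by convexity, and its quotient by $t$ tends to $D(y)$. Fatou's lemma
yields (\ref{diss}). \eop

\head{Lemma 2:} {\sl If an admissible function $u$ has the reflection property in every
direction, then it satisfies (i) and (ii) of Theorem 1.}

\pf{Proof:} Write $\nu:=-\nabla u/|\nabla u|$. The set of pairs $(x,e)$ for which
(\ref{refl}) holds is a Borel set. By Fubini's theorem and the coarea formula, a.e.\ $s>0$
is {\sl good} in the following sense:

\noindent$\cdot$ $\Gamma:=\{u=s\}$ has finite $\Ha$-measure;

\noindent$\cdot$ the set $\Gamma_0\subset\Gamma$ where $u$ is differentiable with
$\nabla u\ne0$ has full measure in $\Gamma$;

\noindent$\cdot$ for $\Ha$-a.e.\ $x\in\Gamma_0$, (\ref{refl}) holds for a.e.\ $e$ with
$e\cdot\nu(x)<0$;

\noindent$\cdot$ $(x',s)$ is regular for a.e.\ $x'$.

\noindent Fix a good $s$. For $x\in\Gamma_0$ and $y\in\R^N\setminus\{x\}$ put
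$$
\kappa(x,y):=\frac{2\nu(x)\cdot(x-y)}{|x-y|^2},\qquad\Phi_x(y):=\nu(x)+\kappa(x,y)(y-x).
$$
Thus $\Phi_x(y)$ is the mirror image of $\nu(x)$ in $(y-x)^\perp$. For distinct
$x,y\in\Gamma_0$ write $x\sim y$ if $\nu(y)=\Phi_x(y)$. This relation is symmetric, and it
implies $\kappa(x,y)=\kappa(y,x)$. Since $\nabla_y\kappa(x,y)=-2\Phi_x(y)/|x-y|^2$, we have
\begin{equation}\label{tang}
\partial_\theta\Phi_x(y)=\kappa(x,y)\,\theta\qquad\mbox{for }\theta\perp\Phi_x(y).
\end{equation}

Fix $x,z\in\Gamma_0$, and let $y$ be a non-isolated point of
$S:=\{y:x\sim y,\ z\sim y\}$. Choose $y_n\in S\setminus\{y\}$ with $y_n\to y$ and
$(y_n-y)/|y_n-y|\to\theta$. Then $\theta\perp\nu(y)$, because $u(y_n)=u(y)$. Since
$\Phi_x=\Phi_z$ on $S$, (\ref{tang}) gives $\kappa(x,y)=\kappa(z,y)$. This equality
therefore holds for all but countably many $y\in S$. By Fubini's theorem on $\Gamma_0^3$,
for $\Ha$-a.e.\ $y$ there is a number $\kappa(y)$ such that $\kappa(y,x)=\kappa(y)$ for
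$\Ha$-a.e.\ $x\sim y$.

By (\ref{refl}) we have $y+\ell(y,e)e\sim y$, for a.e.\ $y$ and a.e.\ $e$ with
$e\cdot\nu(y)<0$. The radial projection from $y$ maps $\Ha$-null sets to null sets of
directions. Hence, for $\Ha$-a.e.\ $y\in\Gamma$, which we call {\sl good} too, we have
$\kappa(y)>0$ and
$$
\ell(y,e)=-2\,e\cdot\nu(y)/\kappa(y)\qquad\mbox{for a.e.\ $e$ with }e\cdot\nu(y)<0 .
$$
These are the lengths of the chords from $y$ of the open ball $B(y)$ with centre
$y-\nu(y)/\kappa(y)$ and radius $1/\kappa(y)$. By continuity and by (\ref{refl}),
\begin{equation}\label{ball}
u\ge s\ \mbox{ in }B(y),\qquad u=s\ \mbox{ on }\partial B(y),\qquad
|\nabla u|=|\nabla u(y)|\ \mbox{ a.e.\ on }\partial B(y).
\end{equation}

Every component $U$ of $\{u>s\}$ lies in some $B(y)$. Indeed, there is a line
$\R\times\{x'\}$ which meets $U$, such that $(x',s)$ is regular and all points of $\Gamma$
on the line are good. Choose $j$ with $(a_j,b_j)\times\{x'\}\subset U$, and let
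$y:=(a_j,x')$. Since $e_1\cdot\nu(y)<0$, the set $U$ meets $B(y)$. It is connected and
misses $\partial B(y)$, so $U\subset B(y)$.

Now let $s\ge0$ be arbitrary, let $W$ be a component of $\{u>s\}$, and let $z\in W$. Take
good levels $s_n<u(z)$ strictly decreasing to $s$, and let $U_n$ be the component of
$\{u>s_n\}$ containing $z$. We have found balls $B^n$ with
$U_n\subset B^n\subset\{u\ge s_n\}$, and hence $B^n\subset U_{n+1}$. Since
$W=\bigcup U_n$, the bounded set $W$ is an increasing union of open balls, so it is a ball.
This proves (i).

Finally, let $s$ and $y$ be good. Almost every chord of $B(y)$ from $y$ lies in a component
of $\{u>s\}$. This component is a ball inside $B(y)$ whose boundary contains both ends of
the chord, so it equals $B(y)$. Thus the components of $\{u>s\}$ are exactly the balls
$B(y)$, and (ii) follows from (\ref{ball}). \eop

\head{Lemma 3:} {\sl (Brock \cite[Theorem 6.1]{Br2}) Let $u$ be admissible and of class
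$C^1$ in $\Omega=\{u>0\}$. If (\ref{refl}) holds for all $x\in\Omega$ and all $e$ with
$\partial_eu(x)>0$, then $u$ has the structure (\ref{decomp}) described in Theorem 1.}

\section{Symmetry of the solution}

In this section $u$ solves (\ref{eq}), with $f$ as in Theorem 1, and
$\overline\Omega\subset B_R$. Inside integrals we abbreviate $f(|x|,u)$ by $f$, and
$g(|\nabla u|)$, $G(|\nabla u|)$, $H(|\nabla u|)$ by $g$, $G$, $H$. The exterior normal to
$\{u>s\}$ or to $\Omega$ is denoted by $\nu$. By mollification, Lipschitz functions with
compact support in $\Omega$ are test functions in (\ref{eq}), and all Lipschitz functions
are test functions in (\ref{dist}).

We always denote by $\eta$ a $C^1$ function such that $\eta(0)=0$, $\eta'\ge0$ and $\eta'$
has compact support in $(0,\infty)$. Testing (\ref{eq}) with $\eta(u)$ and using the coarea
formula, we get
\begin{equation}\label{flux}
\int_{\{u=s\}}g\,d\Ha=\int_{\{u>s\}}f\,dx\qquad\mbox{for a.e.\ }s>0 .
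\end{equation}

In \cite{Br3} and \cite{CWZ} the equation is tested with truncations of $u^t$ and $u$. We
use $\eta(u)(u^t-u)$ instead, which leads to an inequality on almost every level set.

\head{Lemma 4:} {\sl Assume that $u$ is Lipschitz. Let $u_t\ge0$, $0<t<1$, be uniformly
Lipschitz functions supported in a fixed ball. Suppose that, as $t\downarrow0$,
$\nabla u_t\to\nabla u$ in measure and $(u_t-u)/t\to\dot u$ boundedly and a.e. Then
$$
\limsup_{t\downarrow0}\frac{J_\eta(u)-J_\eta(u_t)}t\le
\int_\Omega\big(\eta'(u)H-\eta(u)f\big)\,\dot u\,dx .
$$}

\pf{Proof:} By convexity, and by (\ref{eq}) tested with $\eta(u)(u_t-u)$,
\begin{align*}
\int\eta(u)\big(G(|\nabla u|)-G(|\nabla u_t|)\big)\,dx
&\le-\int\eta(u)A(\nabla u)\cdot\nabla(u_t-u)\,dx\\
&=\int\big(\eta'(u)g|\nabla u|-\eta(u)f\big)(u_t-u)\,dx .
\end{align*}
Subtracting $\int(\eta(u_t)-\eta(u))G(|\nabla u_t|)\,dx$ turns the left-hand side into
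$J_\eta(u)-J_\eta(u_t)$. Divide by $t$ and use dominated convergence. \eop
\medskip

Let $D_e$ be the function $D$ of Section 2 formed in direction $e$, and put
$$
\mathcal D_e(s):=\int_s^\infty\!\int_{\R^{N-1}}D_e(x',\sigma)\,dx'd\sigma .
$$
For a nondecreasing function $\Lambda:[0,R]\to\R$ and a.e.\ $s>0$ define
$$
\mathcal B(s,\Lambda):=\int_{\{u=s\}}\Big\{\big(\Lambda(|x|)-H\big)\,x\cdot\nu
+NR\,\big(H-\Lambda(|x|)\big)_+\Big\}\,d\Ha .
$$

\head{Lemma 5:} {\sl For every such $\Lambda$ and every orthonormal basis $e_1,\dots,e_N$,
\begin{equation}\label{key}
0\le\sum_{i=1}^N\mathcal D_{e_i}(s)\le\mathcal B(s,\Lambda)\qquad\mbox{for a.e.\ }s>0 .
\end{equation}
Consequently, (i) and (ii) of Theorem 1 hold under the following condition:
\begin{equation}\label{crit}
\begin{array}{l}
\mbox{for every $\delta>0$ there is a nondecreasing $\Lambda$ such that}\\
\{s\in(0,\delta):\mathcal B(s,\Lambda)<\delta\}\mbox{ has positive measure.}
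\end{array}
\end{equation}}

\pf{Proof:} For $s>s_0>0$, the inequality (\ref{key}) involves only $(u-s_0)_+$, which
solves a problem of the same type in $\{u>s_0\}$. So we may assume that $u$ is Lipschitz.
Apply Lemma 1, and Lemma 4 with $u_t=u^t$. Then use (\ref{w2}) for $\phi=\eta f$ and for
$\phi=-\eta'\Lambda$, and finally (\ref{w1}). This gives
\begin{align*}
\int_0^\infty\eta'(s)\mathcal D_{e_1}(s)\,ds
&\le\int\big(\eta'(u)H-\eta(u)f\big)w\,dx\le\int\eta'(u)(H-\Lambda)w\,dx\\
&\le\int\eta'(u)\Big\{(H-\Lambda)\,x_1\partial_1u+R(H-\Lambda)_+|\nabla u|\Big\}\,dx .
\end{align*}
Add the corresponding inequalities for $e_1,\dots,e_N$. By the coarea formula, the
right-hand sides add up to $\int\eta'(s)\mathcal B(s,\Lambda)\,ds$. Since $\eta'\ge0$ is
arbitrary, (\ref{key}) follows.

Each $\mathcal D_e$ is nonincreasing, so (\ref{crit}) forces $\mathcal D_e\equiv0$ for
every $e$. Then $u$ has the reflection property in every direction, and Lemma 2 applies.
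\eop
\medskip

The next lemma shows that (\ref{dist}) determines the boundary values of $\nabla u$ in an
averaged sense. Blow-ups at the reduced boundary are also used in \cite{FZ1}, \cite{FZ2},
where they are classified by Liouville theorems. For general $g$ we replace these theorems
by an estimate for difference quotients.

\head{Lemma 6:} {\sl Assume (C). For every continuous $\Theta:\R^N\times\R^N\to\R$,
\begin{equation}\label{young}
\lim_{s\to0}\frac1s\int_{\{0<u<s\}}\Theta(x,\nabla u)\,g\,|\nabla u|\,dx
=\int_{\partial^*\Omega}\Theta\big(x,-\lambda(|x|)\nu\big)\,g(\lambda(|x|))\,d\Ha .
\end{equation}}

\pf{Proof:} Test (\ref{dist}) with $\min\{u/s,1\}$ and with $1$. For $\Theta\equiv1$ both
sides of (\ref{young}) are then seen to equal $\int_\Omega f\,dx$. It therefore suffices to
prove that $\liminf\ge$ holds for $\Theta\ge0$, since this can be applied to $C\pm\Theta$
with $C$ large. Let $L$ be the Lipschitz constant of $u$, let $\omega$ be the volume of the
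unit ball of $\R^{N-1}$, and let $\mu_s$ be the measure with density
$s^{-1}\Theta(x,\nabla u)g|\nabla u|$ on $\{0<u<s\}$. The continuous function
$$
M(\xi,\xi'):=(A(\xi)-A(\xi'))\cdot(\xi-\xi')
$$
is positive for $\xi\ne\xi'$.

{\sl Step 1: compactness.} We recall a standard argument. Let $v_n$ be $L$-Lipschitz,
let $v_n\to v$ locally uniformly, and let $\Div A(\nabla v_n)$ be locally uniformly bounded
as measures. Testing with $\zeta(v_n-v)$, where $\zeta$ is a cut-off function, and using
the weak convergence of $\nabla v_n$, we find $\int\zeta M(\nabla v_n,\nabla v)\to0$.
Hence $\nabla v_n\to\nabla v$ and $A(\nabla v_n)\to A(\nabla v)$ in $L^1_{loc}$.

{\sl Step 2: blow-up.} At $\Ha$-a.e.\ $x_0$ we have
$r^{1-N}\int_{\Omega\cap B_r(x_0)}|f|\,dx\to0$ as $r\to0$, see \cite[Section 2.4.3]{EG}.
Fix such a point $x_0\in\partial^*\Omega$ with $\lambda_0:=\lambda(|x_0|)>0$, and choose
axes so that $\nu(x_0)=-e_N$. Let $\mathcal C$ be the set of $L$-Lipschitz functions
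$v\ge0$ such that
$$
v=0\ \mbox{ in }\{z_N\le0\},\qquad
\Div A(\nabla v)=g(\lambda_0)\,\Ha\lfloor\{z_N=0\}\ \mbox{ in }\mathscr D'(\R^N).
$$
By De Giorgi's theorem, the sets $(\Omega-x_0)/r$ and their perimeter measures converge
to those of $\{z_N>0\}$. By (\ref{dist}) and Step 1, every sequence $r\to0$ therefore has a
subsequence along which $u(x_0+rz)/r$ converges locally uniformly to some
$v\in\mathcal C$, with a.e.\ convergence of the gradients. By Fatou's lemma, for each
$\eps>0$,
\begin{equation}\label{Ieps}
I_\eps(x_0):=\liminf_{r\to0}\frac{\mu_{\eps r}(B_r(x_0))}{\omega r^{N-1}}
\ge\inf_{v\in\mathcal C}\frac1{\omega\eps}\int_{B_1\cap\{0<v<\eps\}}
\Theta(x_0,\nabla v)\,g(|\nabla v|)|\nabla v|\,dz .
\end{equation}

{\sl Step 3: the boundary layer.} For $v\in\mathcal C$, the function
$V:=v+\lambda_0\min\{z_N,0\}$ solves $\Div A(\nabla V)=0$ in all of $\R^N$. So does
$V_h:=V(\cdot-he_N)$ for $h>0$. Let $\zeta\in C_0^\infty(B_3)$ be nonnegative and equal to
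$1$ on $B_2$. Testing the difference of the two equations with $\zeta(V-V_h)$, we obtain
$$
\int_{B_2}M(\nabla V,\nabla V_h)\,dz\le Ch\int_{B_3}|A(\nabla V)-A(\nabla V_h)|\,dz .
$$
By Step 1, the fields $A(\nabla V)$, $v\in\mathcal C$, form a compact subset of
$L^1_{loc}$. The right-hand side is thus $o(h)$, uniformly in $v$. Since
$\nabla V_h=\lambda_0e_N$ in $\{z_N<h\}$, it follows that
\begin{equation}\label{layer}
\lim_{h\to0}\ \sup_{v\in\mathcal C}\ \frac1h\int_{B_2\cap\{0<z_N<h\}}
M(\nabla v,\lambda_0e_N)\,dz=0 .
\end{equation}
Let $v_n\in\mathcal C$ and $\eps_n\to0$, and put
$Z:=\{(\bar z,\tau)\in\R^{N-1}\times\R:|\bar z|<1,\ 0<\tau<1/\lambda_0\}$. By (\ref{layer})
with $h=\eps_n/\lambda_0$, we have $\nabla v_n(\bar z,\eps_n\tau)\to\lambda_0e_N$ in
$L^1(Z)$. Integration in $\tau$ gives
$v_n(\bar z,\eps_n\tau)/\eps_n\to\lambda_0\tau\in(0,1)$ in $L^1(Z)$. Substitute
$z_N=\eps_n\tau$ in (\ref{Ieps}) and use Fatou's lemma. As $|Z|=\omega/\lambda_0$, we get
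\begin{equation}\label{Ilim}
\liminf_{\eps\to0}I_\eps(x_0)\ge\Theta\big(x_0,-\lambda_0\nu(x_0)\big)\,g(\lambda_0).
\end{equation}
This is trivially true also when $\lambda_0=0$.

{\sl Step 4.} Let $\Sigma\subset\partial^*\Omega$ be a finite union of disjoint compact
subsets of $C^1$ hypersurfaces. Then $\Ha(\Sigma\cap B_r(x))\le(1+o(1))\omega r^{N-1}$ as
$r\to0$, uniformly in $x\in\R^N$. By the theorems of Fubini and Fatou, with $r=s/\eps$,
$$
\liminf_{s\to0}\mu_s(\R^N)\ge\liminf_{r\to0}\int_\Sigma
\frac{\mu_{\eps r}(B_r(x_0))}{\omega r^{N-1}}\,d\Ha(x_0)\ge\int_\Sigma I_\eps\,d\Ha .
$$
Let $\eps\to0$ and use (\ref{Ilim}). Such sets $\Sigma$ exhaust $\partial^*\Omega$ up to a
null set, so the lemma follows. \eop

\pf{Proof of Theorem 1:} To prove (i) and (ii) we verify (\ref{crit}). Observe that
\begin{equation}\label{Best}
\mathcal B(s,\Lambda)\le(N+1)R\int_{\{u=s\}}|H-\Lambda(|x|)|\,d\Ha .
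\end{equation}
In case (B) we simply take $\Lambda=H(\lambda)$.

In case (A), let $0<\eps<1$ and $\Lambda:=H((\lambda-\eps)_+)$. For a.e.\ small $s$, the
numbers $z_1:=(\lambda(|x|)-\eps)_+$ and $z_2:=|\nabla u(x)|$ satisfy
$z_1\le z_2\le z_1+2\eps$ a.e.\ on $\{u=s\}$. Hence
$$
0\le H(z_2)-H(z_1)\le z_2\big(g(z_2)-g(z_1)\big)\le\beta(\eps)g(z_2),
$$
where
$$
\beta(\eps):=\sup_{0<z\le\lambda(R)+2}z\Big(1-\frac{g((z-2\eps)_+)}{g(z)}\Big).
$$
The expression under the supremum is at most $z$, and it tends to $0$ with $\eps$,
uniformly for $z$ away from $0$. So $\beta(\eps)\to0$. By (\ref{Best}) and (\ref{flux}),
$\mathcal B(s,\Lambda)\le(N+1)R\,\beta(\eps)\int_\Omega|f|\,dx$ for a.e.\ small $s$, and
(\ref{crit}) follows.

In case (C), choose a nondecreasing $\Lambda\in C^1([0,R])$ with
$H(\lambda)\le\Lambda\le H(\lambda)+\eps$. The function
$$
\Theta(x,\xi):=\frac{H(|\xi|)\,x\cdot\xi+NR\,\big(H(|\xi|)-\Lambda(|x|)\big)_+|\xi|}
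{g(|\xi|)|\xi|},\qquad\Theta(x,0):=0,
$$
is continuous on $\overline{B_R}\times\R^N$, because $0\le H(z)\le zg(z)$. By the coarea
formula and an integration by parts,
$$
\frac1s\int_0^s\mathcal B(\sigma,\Lambda)\,d\sigma
=\int_\Omega\min\Big\{\frac us,1\Big\}\Div\big(\Lambda(|x|)x\big)\,dx
+\frac1s\int_{\{0<u<s\}}\Theta(x,\nabla u)\,g\,|\nabla u|\,dx .
$$
By the Gauss--Green formula and Lemma 6, this tends, as $s\to0$, to
$$
\int_{\partial^*\Omega}\big(\Lambda(|x|)-H(\lambda(|x|))\big)\,x\cdot\nu\,d\Ha
\le\eps R\,\Ha(\partial^*\Omega).
$$
Since $\eps$ is arbitrary, (\ref{crit}) holds again.

It remains to deduce (iii) from (i) and (ii). Let $\gamma_B$ be the value of $|\nabla u|$
on the boundary of a component $B$ of $\{u>s\}$. For every divergence-free
$X\in C_0^\infty(\Omega;\R^N)$, the coarea formula gives
$$
\int_\Omega A(\nabla u)\cdot X\,dx=-\int_0^\infty\sum_B\frac{g(\gamma_B)}{\gamma_B}
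\int_{\partial B}X\cdot\nu\,d\Ha\,ds=0 .
$$
Thus $A(\nabla u)$ is curl-free, and $\Delta(A(\nabla u))=-\nabla(f(|x|,u))$ in
$\mathscr D'(\Omega)$. If $f(|x|,u)\in L^q_{loc}$ with $q>N$, the Calder\'on--Zygmund
estimates show that $A(\nabla u)\in W^{1,q}_{loc}$, so this field is continuous. Since $A$
is continuous and injective, and $\nabla u$ is locally bounded, $u\in C^1(\Omega)$.

Suppose now that $u\in C^1(\Omega)$. Every component $B$ of $\{u>s\}$, $s>0$, is an
increasing union of components belonging to levels for which (ii) holds. By continuity,
$\nabla u$ is a constant multiple of $\nu$ on $\partial B$. If $u(x)=s$ and
$\partial_eu(x)>0$, then $x$ and $x+\ell(x,e)e$ are the ends of a chord of such a ball.
Hence (\ref{refl}) holds everywhere, and Lemma 3 completes the proof. \eop
\medskip

Lemma 5 involves no Neumann condition, so it gives information on every solution of the
Dirichlet problem.

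\head{Theorem 2:} {\sl Let $\Omega$ be bounded and open, and let $u$ be as in Theorem 1 and
solve (\ref{eq}), where $f=f(u)$ is a bounded Borel function. Put $F(s):=\int_0^sf$, and
suppose that
$$
\lambda:=\lim_{s\to0}\ \esssup_{\{0<u<s\}}|\nabla u|<\infty .
$$
Then, without any of the conditions (A), (B), (C),
\begin{equation}\label{poh}
\int_\Omega\big\{g(|\nabla u|)|\nabla u|-NG(|\nabla u|)+NF(u)\big\}\,dx\le NH(\lambda)|\Omega| .
\end{equation}
If equality holds, then $u$ satisfies (i)--(iii) of Theorem 1. The converse is true if
$\Omega$ is connected.}

\pf{Proof:} The function $u$ is Lipschitz. Apply Lemma 4 to $u_t(x)=u(e^{\pm t}x)$, for
which $J_\eta(u_t)=e^{\mp Nt}\int\eta(u)G(e^{\pm t}|\nabla u|)\,dx$. The two signs
together give
$$
\int\eta(u)\big(g|\nabla u|-NG\big)\,dx=\int\big(\eta(u)f-\eta'(u)H\big)\,x\cdot\nabla u\,dx .
$$
An integration by parts shows that
$$
\int\eta(u)f\,x\cdot\nabla u\,dx=-N\int_\Omega\int_0^{u(x)}\eta'(s)\big(F(u(x))-F(s)\big)\,ds\,dx .
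$$
As $\eta$ is arbitrary, we obtain Pohozaev's identity for a.e.\ $s>0$:
$$
\int_{\{u=s\}}H\,x\cdot\nu\,d\Ha=\Pi(s):=
\int_{\{u>s\}}\big\{g|\nabla u|-NG+N(F(u)-F(s))\big\}\,dx .
$$
As $s\to0$, $\Pi(s)$ tends to $\Pi(0)$, the left-hand side of (\ref{poh}). With the
constant $\Lambda:=H(\lambda+\eps)$ we have, for a.e.\ small $s$,
$$
\mathcal B(s,\Lambda)=NH(\lambda+\eps)\,|\{u>s\}|-\Pi(s).
$$
Let $s\to0$ and then $\eps\to0$. Then (\ref{key}) gives (\ref{poh}), and equality in
(\ref{poh}) implies (\ref{crit}), hence (i)--(iii).

Conversely, assume (i)--(iii) and let $\Omega$ be connected, hence a ball. By the
divergence theorem, $g(\gamma_B)\Ha(\partial B)=\int_Bf\,dx$ for each component $B$ of
$\{u>s\}$, $s>0$. As $s\to0$, one component increases to $\Omega$, and its $\gamma_B$
converges. The radii of the other components tend to zero uniformly, and so do their
$\gamma_B$. The limit of the first $\gamma_B$ is therefore $\lambda$, and
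$\Pi(s)=N\sum_BH(\gamma_B)|B|\to NH(\lambda)|\Omega|$. \eop

\head{Remark 3:} {\bf (a)} On smooth star-shaped domains, (\ref{poh}) is immediate from
Pohozaev's identity, and for the torsion problem it is part of Weinberger's argument
\cite{We}. Theorem 2 needs no geometric assumption. For example, the first Dirichlet
eigenfunction $u$ of the Laplacian on a bounded domain, with eigenvalue $\mu_1$, satisfies
$$
\limsup_{x\to\partial\Omega}|\nabla u(x)|^2\ge\frac{2\mu_1}{N|\Omega|}\int_\Omega u^2\,dx ,
$$
whenever it is continuous up to the boundary and vanishes there. Equality holds only for
balls.

\noindent{\bf (b)} Equality in (\ref{poh}) says that $u$ is stationary, under dilations of
the independent variable, for
$\int_{\{u>0\}}\big(G(|\nabla u|)-F(u)+H(\lambda)\big)\,dx$. So a solution that is
stationary for this functional, with some constant $\lambda\ge0$, is symmetric as soon as
$\limsup_{x\to\partial\Omega}|\nabla u|\le\lambda$. This one-sided bound cannot be omitted.
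For $N=3$, $g(z)=z$, $f(u)=u$ and $\lambda=1/(2\pi)$, the function $u=|\sin|x||/|x|$ on
$B_{2\pi}$ is stationary, but one component of $\{u>0\}$ is an annulus.
\medskip

Our last result has the setting of \cite{FZ1}, which treats $p=2$, $f\equiv1$ and constant
$\lambda$.

\head{Theorem 3:} {\sl Let $1<p<\infty$, and let $E\subset\R^N$ be a bounded set of finite
perimeter with $\Ha(\partial^*E\cap B_r(x))\le C_0r^{N-1}$ for all balls $B_r(x)$. Let $f$
be a bounded Borel function, nonincreasing in its first variable, and let $\lambda\ge0$ be
continuous and nondecreasing. Suppose that $u\in W^{1,p}(\R^N)$ is positive a.e.\ in $E$,
vanishes a.e.\ outside $E$, and satisfies
\begin{equation}\label{plap}
\Delta_pu=\lambda(|x|)^{p-1}\,\Ha\lfloor\partial^*E-f(|x|,u)\chi_E\qquad\mbox{in }\mathscr D'(\R^N).
\end{equation}
Then $u$ has a Lipschitz representative, which satisfies (i)--(iii) of Theorem 1 with
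$\Omega=\{u>0\}$. In particular, $E$ is, up to a null set, a union of disjoint open balls.}

\pf{Proof:} The right-hand side $\mu$ of (\ref{plap}) satisfies $|\mu|(B_r(x))\le Cr^{N-1}$
for all balls. By \cite{MZ}, this implies $|\int\varphi\,d\mu|\le C\int|\nabla\varphi|\,dx$
for $\varphi\in C_0^\infty(\R^N)$. By the Hahn--Banach theorem, $\mu=\Div b$ with
$b\in L^\infty$. Hence $\Div(|\nabla u|^{p-2}\nabla u-b)=0$ in $\R^N$, and the rescalings
$u(x+rz)/r$ solve equations of the same form with the same bound on $b$. The local estimates
and Harnack's inequality of \cite{Se1}, \cite{Tr} show that $u$ is continuous and that
$$
\sup_{B_r(x)}u\le C\Big(\inf_{B_r(x)}u+r\Big)\qquad\mbox{for all balls.}
$$
Thus $\Omega:=\{u>0\}$ is open and $u\le Cd$, where $d$ is the distance to
$\partial\Omega$. The set $\partial^*E=\partial^*\Omega$ does not meet $\Omega$, so
$\Delta_pu$ is bounded in $\Omega$. The interior gradient estimate of \cite{To}, applied to
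$z\mapsto u(x+d(x)z)/d(x)$ in $B_1$, gives $|\nabla u(x)|\le C$ for $x\in\Omega$. So $u$ is
Lipschitz, and Theorem 1 applies with condition (C) and $g(z)=z^{p-1}$. \eop

\end{document}
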